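\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginv}{\mathcal{G}_{\rm inv}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dabs}{\mathcal{D}_{\rm abs}}
\newcommand{\Das}{\mathcal{D}_{\rm as}}
\newcommand{\Dpr}{\mathcal{D}_{\rm pr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Restoration of Gibbsianness for\\ Transformed Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
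We show that all block spin images and all restrictions to a layer of Gibbs
measures with finite spin space are weakly Gibbsian, in every dimension and at
every temperature, and we prove a variational principle for them. For block
spin maps we construct one translation invariant potential whose equilibrium
states, and whose translation invariant almost sure DLR states, are exactly the
renormalized phases. We also give a restriction of a nearest neighbor Gibbs
measure which is not weakly Gibbsian for any translation invariant potential.
\end{abstract}

\section{Introduction}

This paper is about the measures that arise from a Gibbs measure when only part
of the system is observed, such as the block spins or the spins in a layer.
These measures often fail to be Gibbsian, see \cite{GP}, \cite{Sch},
\cite{EFS}. Dobrushin \cite{D} proposed to describe them by potentials that
converge only on typical configurations, and to rebuild the thermodynamic
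formalism on that basis. Maes, Redig and Van Moffaert \cite{MRV} worked this
out for the restriction to a line of the planar Ising model at low temperature.
Later constructions for transformed Gibbs measures also rest on low temperature
estimates or on monotonicity. We use neither. Our results hold for every
absolutely summable interaction, at critical points as well as at phase
coexistence. They answer three questions.

The first is whether a potential exists. We show that a measure is weakly
Gibbsian if and only if its conditional probabilities are almost surely
positive (Theorem \ref{thm:nonnull}). This covers block spin images,
restrictions to a layer, and the stationary measures of probabilistic cellular
automata (PCA) with positive transition probabilities. The proof is short, and
it shows that the mere existence of a potential says little.

The second question is therefore the main one. Can the potential be chosen so
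that it describes the right physics? All phases should share it, it should have
no spurious states, and the variational principle should hold in both
directions. Weak Gibbsianness does not guarantee this, see \cite{KLR}. For
block spin maps we prove the full Dobrushin-Lanford-Ruelle (DLR) equivalence
(Theorem \ref{thm:rg}). There is a translation invariant potential $U$ such
that, among translation invariant measures,
\[
\mbox{renormalized phase}\iff\mbox{equilibrium state of }U\iff
\mbox{a.s.\ DLR state of }U .
\]
Theorems \ref{thm:limit} and \ref{thm:general} give corresponding results for
all our transformations, layers included.

The third question concerns translation invariance. Our translation invariant
potentials have convergent energy \emph{differences}, which is all that the DLR
equations involve. Dobrushin's definition asks for absolute convergence of the
energies themselves, and we obtain this with a potential that is not
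translation invariant. Theorem \ref{thm:example} shows that for restrictions
one cannot in general have both.

Section 2 contains the definitions. In Section 3 we build two potentials from
finite volume Hamiltonians. Section 4 describes the transformations, recalls
what was known and states the results. These are proved in Section 5, apart
from the variational principle, which is the subject of Section 6.

\section{Definitions and Notations}

\subsection{Configuration space}

Let $E$ be a finite set, $d\geq1$ and $\Omega:=E^{\Z^d}$. We write
$\mathcal L$ for the family of finite subsets of $\Z^d$,
$\Lambda_n:=\{0,\ldots,n-1\}^d$, and $\Q_n$ for the family of translates of
$\Lambda_n$ (the cubes of side $n$). The configuration $\eta^{i,a}$ equals
$a\in E$ at the site $i$ and equals $\eta$ elsewhere, and
\[
\nabla_{i,a}f(\eta):=f(\eta^{i,a})-f(\eta).
\]
The supremum norm is $\|\cdot\|$, and $C$ is a constant that may change from
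line to line.

The set of translation invariant probability measures on $\Omega$ is $\T$, and
$s(\rho)$ is the entropy density of $\rho\in\T$. We write $\rho(\eta_V)$ for
the measure of a cylinder and
$S_V(\rho|\nu):=\sum_{\eta_V}\rho(\eta_V)\log[\rho(\eta_V)/\nu(\eta_V)]$ for
the relative entropy in $V$.

A probability measure $\rho$ is \emph{non-null} if, for all $i$ and $a$, the
conditional probability $\rho(a|\eta_{i^c})$ of finding $a$ at $i$ is almost
surely positive. Its \emph{local energies} are then
\[
c^\rho_{i,a}(\eta):=\log\frac{\rho(\eta_i|\eta_{i^c})}{\rho(a|\eta_{i^c})},
\qquad
c^{\rho,V}_{i,a}(\eta):=
\log\frac{\rho(\eta_i|\eta_{V\setminus i})}{\rho(a|\eta_{V\setminus i})}.
\]
We use three standard properties of non-null measures.
\begin{itemize}
\item[(N1)] All cylinders have positive measure, and the preimage of a null set
under $\eta\mapsto\eta^{i,a}$ is null. So whatever holds almost surely holds
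almost surely for all finite modifications of $\eta$, that is, on a tail set of
full measure.
\item[(N2)] For $i\in V\in\mathcal L$ we have
$c^\rho_{i,a}(\eta)=\log[\rho(\eta_V|\eta_{V^c})/\rho(\eta^{i,a}_V|\eta_{V^c})]$.
So the local energies determine all finite volume conditional probabilities.
\item[(N3)] By martingale convergence, $c^{\rho,V}_{i,a}\to c^\rho_{i,a}$ almost
surely along every sequence $V\uparrow\Z^d$, and hence in probability along the
net $\mathcal L$.
\end{itemize}

\subsection{Potentials and DLR states}

A \emph{potential} is a family of real functions $U(A,\cdot)$,
$A\in\mathcal L$, where $U(A,\eta)$ depends only on $\eta_A$. The following is
Dobrushin's notion, in the form used in \cite{MRV}.

\begin{definition}
A probability measure $\rho$ is \emph{weakly Gibbsian} for $U$, written
$\rho\in\W(U)$, if on a tail set of full measure
$\sum_{A\ni i}|U(A,\eta)|<\infty$ for all $i$, and for all $V\in\mathcal L$ the
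probability $\rho(\zeta_V|\eta_{V^c})$ is proportional to
$\exp[-\sum_{A\cap V\neq\emptyset}U(A,\zeta_V\eta_{V^c})]$.
\end{definition}

Given the absolute convergence, (N1) and (N2) show that the last requirement
holds if and only if $\rho$ is non-null and
\begin{equation}\label{dlr}
\sum_{A\ni i}\nabla_{i,a}U(A,\eta)=c^\rho_{i,a}(\eta)\qquad\mbox{for all }i,a,
\end{equation}
almost surely. Only energy differences appear in (\ref{dlr}), as in the work of
Sullivan \cite{Sul}.

\begin{definition}
A non-null measure $\rho$ is a \emph{DLR state} of $U$ if (\ref{dlr}) holds,
the series being summed by increasing diameter of $A$. We write
$\rho\in\Dabs(U)$, $\Das(U)$ or $\Dpr(U)$ when the convergence is,
respectively, almost surely absolute, almost sure, or in probability.
\end{definition}

Thus $\W(U)\subset\Dabs(U)\subset\Das(U)\subset\Dpr(U)$. For a vacuum potential
the first two classes coincide.

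\section{Two Telescoping Potentials}

The first construction is a resummation in the manner of Kozlov \cite{Koz}.
Almost sure versions of his argument were used for almost Gibbsian measures in
\cite{MRV2} and, together with martingale convergence, for the joint measures
of disordered systems in \cite{Ku}.

\begin{proposition}\label{prop:kozlov}
Let $V_1\subsetneq V_2\subsetneq\cdots$ be finite sets with union $\Z^d$, let
$\nu_k$ be a strictly positive probability measure on $E^{V_k}$, and put
$F_k(\eta):=-\log\nu_k(\eta_{V_k})$. There is a potential $\hat U$ such that
for every non-null $\rho$:
\begin{enumerate}
\item if $\sum_k|\nabla_{i,a}F_k-c^\rho_{i,a}|<\infty$ a.s.\ for all $i,a$,
then $\rho\in\W(\hat U)$;
\item if $\rho\in\W(\hat U)$, then $\nabla_{i,a}F_k\to c^\rho_{i,a}$ a.s.\ for
all $i,a$.
\end{enumerate}
\end{proposition}

{\bf Proof:} Enumerate the sites so that each $V_k$ is one of the initial
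segments $I_l:=\{i_1,\ldots,i_l\}$. For $i_l\in V_k$ put
\[
g_{l,k}(\eta):=-\log\nu_k(\eta_{i_l}|\eta_{V_k\setminus I_l}),
\]
and put $g_{l,k}:=0$ otherwise, with $V_0:=\emptyset$. The sets
$V_k\setminus I_{l-1}$ with $i_l\in V_k$ are distinct. Define
\[
\hat U(V_k\setminus I_{l-1},\cdot):=g_{l,k}-g_{l,k-1},
\]
and $\hat U(A,\cdot):=0$ for all other $A$. Then
$\sum_{A\subset V_k}\hat U(A,\cdot)=\sum_lg_{l,k}=F_k$. This gives 2, and it
reduces 1 to the absolute convergence of $\hat U$.

The site $i_j$ lies in $V_k\setminus I_{l-1}$ only if $l\leq j$. So it suffices
to show that $\sum_k|g_{l,k}-g_{l,k-1}|<\infty$ a.s.\ for each fixed $l$. Once
$I_l\subset V_k$ we have $g_{l,k}=G_{l,k}-G_{l-1,k}$, where
\[
G_{l,k}(\eta):=-\log\nu_k(\eta_{I_l}|\eta_{V_k\setminus I_l})
=\log\sum_{\zeta_{I_l}}\exp\left[F_k(\eta)-F_k(\zeta_{I_l}\eta_{I_l^c})\right].
\]
Each exponent is a sum of $l$ terms $-\nabla_{i,a}F_k$, evaluated at finite
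modifications of $\eta$. By the hypothesis and (N1), it has a.s.\ summable
increments in $k$. The map $(x_\zeta)\mapsto\log\sum e^{x_\zeta}$ is Lipschitz,
so the same is true of $G_{l,k}$.
\QED

The second construction is translation invariant. It averages over cubes, as
Sullivan did for continuous specifications, see \cite{Sul}, \cite{BGMMT}.
Suppose that for each sufficiently large cube $Q$ we are given a function $F_Q$
of $\eta_Q$, that this family is translation invariant, and that
$|\nabla_{i,a}F_Q|\leq C$. Take scales with $n_k\geq2^kn_{k-1}$. A cube of side
$n_k$ contains $N_k:=(n_k-n_{k-1}+1)^d$ cubes of side $n_{k-1}$, and a cube of
side $n_{k-1}$ lies in $N_k$ cubes of side $n_k$. For $Q\in\Q_{n_k}$ define
\begin{equation}\label{U}
U(Q,\cdot):=\frac{F_Q}{|Q|}-\frac1{N_k}
\sum_{Q'\in\Q_{n_{k-1}},\,Q'\subset Q}\frac{F_{Q'}}{|Q'|},
\end{equation}
omitting the second term when $k=1$. Put $U(A,\cdot):=0$ for all other $A$. For
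fixed $i$ and $a$, the partial sums of the series in (\ref{dlr}) telescope to
\begin{equation}\label{ck}
c_k:=n_k^{-d}\sum_{Q\in\Q_{n_k},\,Q\ni i}\nabla_{i,a}F_Q .
\end{equation}
Their convergence is controlled by
\[
\Delta^\rho_n:=n^{-d}\sum_{Q\in\Q_n,\,Q\ni i}|\nabla_{i,a}F_Q-c^\rho_{i,a}|.
\]

\begin{proposition}\label{prop:cubes}
Let $\rho$ be non-null. With every condition understood for all $i,a$:
\begin{enumerate}
\item if $\Delta^\rho_{n_k}\to0$ in probability, then $\rho\in\Dpr(U)$;
\item if $\sum_k\Delta^\rho_{n_k}<\infty$ a.s., then $\rho\in\Dabs(U)$;
\item if $\rho\in\Dabs(U)$, then $\Delta^\rho_{n_k}\to0$ a.s.
\end{enumerate}
\end{proposition}

{\bf Proof:} We have $|c_k-c^\rho_{i,a}|\leq\Delta^\rho_{n_k}$, which gives 1.
Let $i\in Q\in\Q_{n_k}$, $k\geq2$. If $Q$ contains every cube of side $n_{k-1}$
through $i$, then
\[
n_k^d\,\nabla_{i,a}U(Q,\cdot)=\nabla_{i,a}F_Q-\frac{n_k^d}{N_k}\,c_{k-1}
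=\nabla_{i,a}F_Q-c_{k-1}+O(2^{-k}).
\]
There are at most $C2^{-k}n_k^d$ other cubes $Q$, and for these the left hand
side is bounded. Therefore
\[
\Big|\sum_{Q\in\Q_{n_k}}|\nabla_{i,a}U(Q,\cdot)|-\Delta^\rho_{n_k}\Big|
\leq|c_{k-1}-c^\rho_{i,a}|+C2^{-k},
\]
and both 2 and 3 follow.
\QED

\section{The transformed Gibbs measures}

\subsection{The model}

Fix $m\geq0$ and identify $\Z^d$ with $\Z^d\times\{0\}\subset\Z^{d+m}$. Let
$E'$ be a finite set and $\Omega':=(E')^{\Z^{d+m}}$. Let $\Phi$ be a potential
on $\Omega'$ which is invariant under the translations in $\Z^d$ and satisfies
\[
\sum_{A\ni x}\|\Phi(A,\cdot)\|<\infty\qquad\mbox{for all }x\in\Z^{d+m}.
\]
The temperature is absorbed in $\Phi$. We denote its specification by $\gamma$,
its set of Gibbs measures by $\G$, and the $\Z^d$-invariant ones by $\Ginv$.
The single site kernels $\gamma_x(e|\sigma)$ are continuous in $\sigma$, and
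for $x\in\Z^d$ they are bounded below by a constant $\kappa>0$. A measure
belongs to $\G$ as soon as it is invariant under every $\gamma_x$
(\cite{Geo}, Theorem 1.33).

Let $\pi:E'\to E$ be onto and define $T:\Omega'\to\Omega$ by
\[
(T\sigma)_i:=\pi(\sigma_i),\qquad i\in\Z^d .
\]
We study the images $T\mu$, $\mu\in\G$, and call the elements of $T\Ginv$
\emph{phases}. All images have single site conditional probabilities at least
$\kappa$. Averaging over translations shows that $T\G\cap\T=T\Ginv$. The
setting contains the usual examples.
\begin{enumerate}
\item \emph{Block spin maps} ($m=0$). Suppose that each block of a periodic
partition receives a spin $a$ with probability $t(a|\sigma_{\rm block})$. Let
$E'$ consist of the pairs $(\sigma_{\rm block},a)$ with $t>0$, add $-\log t$ to
the potential, and let $\pi$ select $a$. This includes decimation, majority
rule, block averaging, Kadanoff transformations and fuzzy images. Strictly
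positive kernels with overlapping finite blocks are treated in the same way.
\item \emph{Restrictions} to a layer or to a sublattice of lower dimension
($m\geq1$, $\pi$ the identity).
\item \emph{Stationary measures of PCA} with positive local transition
probabilities. These are restrictions of a Gibbs measure on space-time
\cite{LMS}.
\end{enumerate}
For $m=0$ the \emph{renormalized Hamiltonian} $H'_V$ in a finite volume is
given by
\begin{equation}\label{Hprime}
e^{-H'_V(\eta)}:=\frac1{Z_V}\sum_{\sigma_V:\,\pi(\sigma_i)=\eta_i\ (i\in V)}
\exp\Big[-\sum_{A\subset V}\Phi(A,\sigma)\Big],
\end{equation}
where $Z_V$ makes this a probability distribution in $\eta_V$.

\subsection{Results on Gibbsian characterizations}

We first recall what was known. The program began with

\begin{theorem}[Dobrushin, Shlosman \cite{DS}; Maes, Vande Velde \cite{MV}]
At sufficiently low temperature, the restriction to a line of the plus phase of
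the planar Ising model is weakly Gibbsian.
\end{theorem}

For this measure \cite{MRV} proved a variational principle within a class of
tempered measures, with an exponential moment condition in its second part.
Other transformations at low temperature were treated in \cite{BKL},
\cite{Lef}, \cite{MRSV}, and monotone ones in \cite{FLR}, \cite{KLR}; see
\cite{ERV} for a survey. The closest general result makes no reference to a
renormalized potential or specification:

\begin{theorem}[Verbitskiy \cite{Ver}]\label{thm:ver}
Let $m=0$ and let $\nu$ be a phase. Then $\rho\in\T$ is a phase if and only if
$n^{-d}S_{\Lambda_n}(\rho|\nu)\to0$.
\end{theorem}

Our first result decides which measures have a potential.

\begin{theorem}\label{thm:nonnull}
A probability measure on $\Omega$ is weakly Gibbsian for some potential if and
only if it is non-null. In particular, every measure in $T\G$ is weakly
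Gibbsian.
\end{theorem}

Next we consider the thermodynamic limit of the transformed Hamiltonian. A
\emph{reference sequence} is a sequence of probability measures $\mu_n$ on
$\Omega'$ such that $\mu_n$ satisfies the DLR equation of $\Phi$ in
$\Lambda_n\times[-n,n]^m$. It may consist of one fixed Gibbs measure, or of
finite volume Gibbs measures with arbitrary boundary conditions. For
$Q\in\Q_n$ let $\mu_Q$ be the corresponding translate of $\mu_n$, and put
\begin{equation}\label{FQ}
\nu_Q:=T\mu_Q,\qquad F_Q(\eta):=-\log\nu_Q(\eta_Q).
\end{equation}
Then $|\nabla_{i,a}F_Q|\leq\log(1/\kappa)$.

\begin{theorem}\label{thm:limit}
Let $\rho\in\T$, and suppose that $n^{-d}S_{\Lambda_n}(\rho|T\mu_n)\to0$ along
some sequence of $n$. Then $\rho$ is a phase and, along that sequence,
\begin{equation}\label{limit}
n^{-d}\sum_{i\in\Lambda_n}\int|\nabla_{i,a}F_{\Lambda_n}-c^\rho_{i,a}|\,d\rho
\longrightarrow0\qquad\mbox{for all }a\in E.
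\end{equation}
If $m=0$, the hypothesis holds along the full sequence, for every phase and
every reference sequence.
\end{theorem}

For block spin maps, then, the limit of the renormalized energy differences
exists in the mean in every phase, and does not depend on the boundary
conditions. For general measures, zero relative entropy density is known to
give convergence of this kind along volumes chosen according to $\rho$, see
\cite{Fo}, \cite{EV}. In (\ref{limit}) the volumes are the same for all $\rho$,
and this is what a common potential requires.

For a translation invariant potential $U$, let $\mathcal M(U)$ be the set of
$\rho\in\T$ for which the energy density
\[
e^U_\rho:=\sum_{A\ni0}\frac1{|A|}\int U(A,\cdot)\,d\rho
\]
converges when summed by increasing diameter.

\begin{theorem}\label{thm:general}
Let $m\geq0$, let $\rho_1,\rho_2,\ldots$ be phases, and let $\mathcal K$ be the
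set of their countable convex combinations. There are a potential $\hat U$ and
a translation invariant potential $U$ with the following properties.
\begin{enumerate}
\item $\mathcal K\subset\W(\hat U)\subset T\G$ and
$\mathcal K\subset\Dabs(U)\subset T\G$.
\item The maximum of $s(\rho)-e^U_\rho$ over $\mathcal M(U)$ is zero, and every
$\rho\in\mathcal K$ is a maximizer.
\item Every maximizer is a phase and belongs to $\Dpr(U)$.
\end{enumerate}
\end{theorem}

By part 1 these potentials have no spurious states, translation invariant or
not. If $\Ginv$ has at most countably many extreme points, we can take
$\mathcal K=T\Ginv$. The phases, the maximizers, $\W(\hat U)\cap\T$ and
$\Dabs(U)\cap\T$ are then one and the same set. For block spin maps all phases
can be treated at once, however many there are.

\begin{theorem}\label{thm:rg}
Let $m=0$. There is a translation invariant potential $U$ with
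\begin{equation}\label{B0}
\sum_{A\ni0}\frac{\|U(A,\cdot)\|}{|A|}<\infty,\qquad
\Big\|\sum_{A\subset\Lambda_n}U(A,\cdot)-H'_{\Lambda_n}\Big\|=o(n^d),
\end{equation}
such that for $\rho\in\T$ the following are equivalent:
\begin{enumerate}
\item $\rho$ is a phase;
\item $\rho$ maximizes $s(\rho)-e^U_\rho$ over $\T$;
\item $\rho\in\Das(U)$.
\end{enumerate}
Given countably many phases, $U$ can be chosen so that they lie in $\Dabs(U)$.
\end{theorem}

{\bf Remark 1:} The second relation in (\ref{B0}) fixes the Hamiltonian of $U$
up to $o(n^d)$. By (\ref{Hprime}), two interactions $\Phi_1,\Phi_2$ give
potentials whose Hamiltonians per site differ asymptotically by at most
$2\sum_{A\ni0}\|\Phi_1(A,\cdot)-\Phi_2(A,\cdot)\|/|A|$. In this sense the
renormalization map is everywhere defined, single valued and Lipschitz. The two
fundamental theorems of \cite{EFS} give the last two properties where the image
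is Gibbsian.

\medskip

The two potentials of Theorem \ref{thm:general} cannot be merged into one.

\begin{theorem}\label{thm:example}
There is a translation invariant Gibbs measure for a nearest neighbor potential
on $\Z^3$, with four spin values, whose restriction to a coordinate line is not
weakly Gibbsian for any translation invariant potential.
\end{theorem}

{\bf Remark 2:} Barbieri et al.\ \cite{BGMMT} found a continuous translation
invariant specification with no translation invariant \emph{uniformly}
absolutely convergent potential. Our example is not claimed to be quasilocal,
but it excludes even almost sure absolute convergence.

\section{Proofs}

\subsection{Non-null measures (Theorem \ref{thm:nonnull})}

A weakly Gibbsian measure is non-null because Boltzmann weights are positive.
Conversely, let $\rho$ be non-null. By (N3) there are cubes $V_k$, strictly
increasing to $\Z^d$, with
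\[
\rho\big(|c^{\rho,V_k}_{i,a}-c^\rho_{i,a}|>2^{-k}\big)\leq2^{-k}
\qquad\mbox{for }|i|\leq k,\ a\in E.
\]
Let $\nu_k$ be the marginal of $\rho$ on $V_k$, so that
$\nabla_{i,a}F_k=c^{\rho,V_k}_{i,a}$ for $i\in V_k$. By the Borel-Cantelli
lemma, part 1 of Proposition \ref{prop:kozlov} applies.
\QED

\subsection{The thermodynamic limit (Theorem \ref{thm:limit})}

Fix a reference sequence, and let $\rho$ be any probability measure on
$\Omega$. We lift $\rho$ to $\Omega'$ by
\[
P_Q(d\sigma):=\frac{\rho((T\sigma)_Q)}{\nu_Q((T\sigma)_Q)}\,\mu_Q(d\sigma).
\]
Let $\lambda_k$ be finitely supported probability distributions on cubes, with
$\lambda_k(Q\ni i)\to1$ for every $i$, and put
$\bar P_k:=\sum_Q\lambda_k(Q)P_Q$.

Every limit point $P$ of $\bar P_k$ satisfies $TP=\rho$, because $TP_Q$ and
$\rho$ agree in $Q$. It also satisfies $P\gamma_x=P$ for $x\notin\Z^d$. Indeed,
the density of $P_Q$ does not depend on $\sigma_x$, and
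$\mu_Q\gamma_x=\mu_Q$ with $\lambda_k$-probability tending to one. The next
lemma says that the remaining DLR equations are equivalent to the convergence
of the transformed energies.

\begin{lemma}\label{lem:lift}
The following are equivalent, and they imply $\rho\in T\G$.
\begin{itemize}
\item[(a)] Every limit point of $\bar P_k$ belongs to $\G$.
\item[(b)] The measure $\rho$ is non-null, and
$\nabla_{i,a}F_Q-c^\rho_{i,a}\to0$ in $\lambda_k\times\rho$-probability for all
$i,a$.
\end{itemize}
\end{lemma}

{\bf Proof:} Fix $i\in\Z^d$. We may discard the cubes that do not contain $i$.
Write $\langle\cdot\rangle_k$ for integration with respect to
$\lambda_k\times\rho$. Let $M_{Q,\eta}$ be $\mu_Q$ conditioned on
$T\sigma=\eta$ in $Q\setminus i$, and abbreviate
\[
p_Q(a):=\nu_Q(a|\eta_{Q\setminus i}),\qquad
q_Q(a):=\rho(a|\eta_{Q\setminus i}),\qquad q(a):=\rho(a|\eta_{i^c}).
\]
With $g_a(\sigma):=\gamma_i(\pi^{-1}a|\sigma)$ we have
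$p_Q(a)=M_{Q,\eta}(g_a)\geq\kappa$. By martingale convergence,
$\langle|q_Q(a)-q(a)|\rangle_k\to0$. Condition (b) at the site $i$ is
equivalent to
\begin{equation}\label{pq}
\langle|p_Q(a)-q(a)|\rangle_k\to0\qquad\mbox{for all }a.
\end{equation}

Let $f$ be a continuous function on $\Omega'$ that does not depend on
$\sigma_i$, and put $f_e:=f\,1\{\sigma_i=e\}/\gamma_i(e|\cdot)$. A measure $P$
satisfies $P\gamma_i=P$ if and only if $P(f_e)$ is independent of $e$ for all
such $f$. Decomposing according to the value of $(T\sigma)_{Q\setminus i}$ and
using $\mu_Q\gamma_i=\mu_Q$, we find
\begin{equation}\label{key}
P_Q(f_e)=\int\frac{q_Q(a)}{p_Q(a)}\,M_{Q,\eta}(f)\,\rho(d\eta),
\qquad a=\pi(e).
\end{equation}
If (\ref{pq}) holds, then $\bar P_k(f_e)=\langle M_{Q,\eta}(f)\rangle_k+o(1)$
for every $e$. So (b) implies (a).

Assume (a). Then $\rho\in T\G$, and hence $q\geq\kappa$. Also
$\bar P_k(f_e)-\bar P_k(f_{e'})\to0$ for all $e,e'$. Let $a=\pi(e)$,
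$a'=\pi(e')$, and take $f=(\varphi\circ T)\,g_{a'}$, where $\varphi$ is local
and does not depend on $\eta_i$. When $Q$ contains the dependence set of
$\varphi$, we have $M_{Q,\eta}(f)=\varphi(\eta)p_Q(a')$. So (\ref{key}) gives
\[
\Big\langle\varphi\,\Big[q(a)\frac{p_Q(a')}{p_Q(a)}-q(a')\Big]\Big\rangle_k\to0 .
\]
The square bracket is uniformly bounded. By approximation in $L^1(\rho)$, the
relation therefore extends to all bounded measurable functions $\varphi$ of
$\eta_{i^c}$. The choice $\varphi=1/q(a')$ yields
\[
\langle R\rangle_k\to1,\qquad R:=\frac{q(a)\,p_Q(a')}{q(a')\,p_Q(a)}.
\]
Exchanging $a$ and $a'$ gives $\langle1/R\rangle_k\to1$. Hence
$\langle(R-1)^2/R\rangle_k\to0$, and $R\to1$ in probability. Since $p_Q$ and
$q$ are probability vectors, (\ref{pq}) follows.
\QED

The next lemma adapts the classical entropy argument, see \cite{Fo} and
\cite{Geo}, Theorem 15.37. For $m=0$ it recovers one implication of Theorem
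\ref{thm:ver}.

\begin{lemma}\label{lem:entropy}
Let $\rho\in\T$ and let $\lambda_n$ be uniform on the cubes of side $n$ that
contain the origin. Then (a) holds along every sequence on which
$S_n:=S_{\Lambda_n}(\rho|T\mu_n)=o(n^d)$.
\end{lemma}

{\bf Proof:} The measure $\bar P_n$ is the average of the translates of
$P:=P_{\Lambda_n}$ by $-i$, $i\in\Lambda_n$. Its limit points are thus
$\Z^d$-invariant, and only the DLR equation at the origin has to be checked. We
must show that $\bar P_n(\psi)\to0$ for
\[
\psi:=f\cdot\big(1\{\sigma_0=e\}-\gamma_0(e|\sigma)\big),
\]
where $f$ is local, $|f|\leq1$, and $f$ does not depend on $\sigma_0$.

Let $B:=[-r,r]^{d+m}$ contain the dependence set of $f$. Let $\omega_r$ be the
largest difference between values of $\gamma_0(e|\cdot)$ at configurations that
agree in $B$. Split $\Lambda_n$ into its residue classes modulo $2r+1$. If
$i_1,\ldots,i_N$ is one class, put
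\[
V_j:=\bigcup_{l\leq N}(B+i_l)\setminus\{i_j,\ldots,i_N\},\qquad
h(i_j):=S_{V_{j+1}}(P|\mu_n)-S_{V_j}(P|\mu_n).
\]
Then $h(i_j)$ is the mean relative entropy between the conditional laws of
$\sigma_{i_j}$ given $\sigma_{V_j}$ under $P$ and under $\mu_n$. The total
relative entropy of $P$ with respect to $\mu_n$ equals $S_n$. So
$\sum_jh(i_j)\leq S_n$, and $\sum_{i\in\Lambda_n}h(i)\leq(2r+1)^dS_n$.

The set $V_j$ contains $(B+i_j)\setminus i_j$, so
$\mu_n(\sigma_{i_j}=e|\sigma_{V_j})$ is within $\omega_r$ of
$\gamma_{i_j}(e|\sigma)$. By Pinsker's inequality, the translate $\psi_i$ of
$\psi$ satisfies $|P(\psi_i)|\leq\omega_r+h(i)^{1/2}$. Averaging over $i$ gives
\[
|\bar P_n(\psi)|\leq\omega_r+\big[(2r+1)^dS_n/n^d\big]^{1/2}.
\]
Let $n\to\infty$ and then $r\to\infty$.
\QED

Under the hypothesis of Theorem \ref{thm:limit}, the two lemmas show that
$\rho$ is a phase and that (b) holds. The functions in (b) are then uniformly
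bounded, so $\rho(\Delta^\rho_n)\to0$. By translation invariance this is
(\ref{limit}).

For the last assertion of the theorem let $m=0$, and put
\[
b(V):=\sum_{A\cap V\neq\emptyset,\ A\not\subset V}\|\Phi(A,\cdot)\|,
\qquad b_n:=n^{-d}\,b(\Lambda_n).
\]
By summability $b_n\to0$. Suppose that $\mu\gamma_V=\mu$ and $\nu=T\mu$. The
interaction across the boundary of $V$ is at most $b(V)$ in absolute value.
Hence, for every finite $V'$ disjoint from $V$ with $\nu(\eta_{V'})>0$,
\begin{equation}\label{dec}
\big|\log\nu(\eta_V|\eta_{V'})+H'_V(\eta)\big|\leq2b(V).
\end{equation}
Apply this with $V=\Lambda_n$ and $V'=\emptyset$, both to a phase $\rho$ and to
$T\mu_n$. We obtain
\begin{equation}\label{area}
S_{\Lambda_n}(\rho|T\mu_n)\leq4b_nn^d ,
\end{equation}
which completes the proof of Theorem \ref{thm:limit}.
\QED

\subsection{The states of the potentials (Theorem \ref{thm:general}, part 1)}
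\label{sec:general}

Write $\rho_j=T\mu^j$ with $\mu^j\in\Ginv$. Take the constant reference
sequence $\mu:=\sum_j2^{-j}\mu^j$, and put $\nu:=T\mu$. Then
\begin{equation}\label{mix}
S_{\Lambda_n}(\rho_j|\nu)\leq\min\{j\log2,\ n^d\log(1/\kappa)\},
\end{equation}
so Theorem \ref{thm:limit} applies to every $\rho_j$.

Choose $n_k\geq2^kn_{k-1}$ with $\rho_j(\Delta^{\rho_j}_{n_k})\leq2^{-k}$ for
$j\leq k$ and all $a$. By translation invariance this condition does not depend
on $i$. Let $U$ be the potential (\ref{U}) of the functions (\ref{FQ}). By
Proposition \ref{prop:cubes}, every $\rho_j$ lies in $\Dabs(U)$.

For fixed $j,i,a$, the mean of $\rho_j(|\nabla_{i,a}F_Q-c^{\rho_j}_{i,a}|)$
over the cubes $Q\ni0$ of side $n$ tends to zero. Most of these cubes contain
any given finite set. So we can choose cubes
$V_k\supsetneq V_{k-1}\cup[-k,k]^d$ with
\[
\rho_j\big(|\nabla_{i,a}F_{V_k}-c^{\rho_j}_{i,a}|\big)\leq2^{-k}
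\qquad\mbox{for }j\leq k,\ |i|\leq k,\ a\in E.
\]
Proposition \ref{prop:kozlov} gives a potential $\hat U$ with
$\rho_j\in\W(\hat U)$ for all $j$. For a fixed potential the DLR equations are
linear in the measure, so both conclusions extend to $\mathcal K$.

Conversely, let $\rho\in\W(\hat U)$. By part 2 of Proposition
\ref{prop:kozlov}, condition (b) of Lemma \ref{lem:lift} holds with $\lambda_k$
concentrated on $V_k$. If instead $\rho\in\Dabs(U)$, then (b) holds with
$\lambda_k$ uniform on the cubes $Q\ni0$ of side $n_k$. This follows from part
3 of Proposition \ref{prop:cubes}, since all but a vanishing fraction of these
cubes contain a given site $i$. In both cases $\rho\in T\G$.
\QED

\subsection{The example (Theorem \ref{thm:example})}

The measure will be a noisy copy of a hierarchical error correcting code.
Hierarchical check symbols go back to Ornstein and Weiss \cite{OW}, and the
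decoding below is the usual random coding argument. The obstruction is the
following. A translation invariant, absolutely convergent potential gives
little weight to sets that fill a positive fraction of a large block. The local
energy of a check symbol cannot be computed without such sets.

\vspace{2mm}\noindent
\underline{a) The code.}

Let $r_k:=2^{-k-2}$, so that $\sum_{k\geq1}r_k=1/4$. Put
$H(\alpha):=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$, and choose
$\alpha_k\in(0,1/4)$ with $H(\alpha_k)\leq r_k/16$. Fix
$0<\varepsilon\leq\alpha_1/2$.

We shall choose powers of two $L_0=1<L_1<\cdots$ such that $R_k:=r_kL_k$ is a
multiple of $L_{k-1}$. A $0$-word is a single sign, which is its own data. A
$k$-word has length $L_k$. It consists of $(L_k-R_k)/L_{k-1}$ consecutive
$(k-1)$-words, followed by a \emph{check string} $\phi_k(x)\in\{\pm1\}^{R_k}$.
Here $x\in\{\pm1\}^{\ell_k}$ collects the data of the subwords, and is the data
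of the $k$-word. Note that $\ell_k\geq3L_k/4$.

In \emph{experiment $k$} the data $x$ are uniformly distributed, $w$ is their
$k$-word, and $y$ is obtained by flipping the signs of $w$ independently with
probability $\varepsilon$. Let $y^\circ$ be $y$ with its last $R_k$ entries
replaced by independent fair signs. We put $\sgn t:=1$ if $t>0$ and
$\sgn t:=-1$ otherwise.

\begin{lemma}\label{lem:code}
The $L_k$ and $\phi_k$ can be chosen so that in each experiment $k\geq1$:
\begin{enumerate}
\item $x$ can be recovered from $y$ with error probability at most
$\alpha_{k+1}/2$;
\item if $p$ is a polynomial of degree at most $L_k/20$ and $z$ is a position
in one of the subwords, then
$\Prob(\sgn p(y)=w_z)\leq\Prob(\sgn p(y^\circ)=w_z)+r_k$;
\item if $p$ is such a polynomial, $z$ is the last position and $p$ does not
involve $y_z$, then $\Prob(\sgn p(y)=w_z)\leq1/2+r_k$.
\end{enumerate}
\end{lemma}

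{\bf Proof:} Statement 1 holds for $k=0$. Suppose the lower levels are fixed,
and let the strings $\phi_k(x)$ be independent and uniform. We show that 1--3
hold with probability tending to one as $L_k\to\infty$.

Decode the subwords separately. By the law of large numbers, the result
$\hat x$ is within Hamming distance $\alpha_k\ell_k$ of $x$ with probability
tending to one. The ball of this radius around $\hat x$ has at most
$e^{H(\alpha_k)L_k}\leq e^{R_k/16}$ points. Select one whose check string
agrees with the received one in at least $3R_k/4$ places. By Hoeffding's
inequality and $\varepsilon\leq1/8$, the true $x$ fails this test with
probability at most $e^{-R_k/32}$. Any other point passes it with probability
at most $e^{-R_k/8}$, on average over $\phi_k$. So the mean error probability
tends to zero, and 1 follows by Markov's inequality.

Now fix $p$ and $z$. The probability $\Prob(\sgn p(y)=w_z)$ is an average over
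$x$ of $2^{\ell_k}$ independent random variables with values in $[0,1]$, each a
function of $\phi_k(x)$. Its mean is $\Prob(\sgn p(y^\circ)=w_z)$ in case 2 and
$1/2$ in case 3. It exceeds its mean by $r_k$ with probability at most
$\exp(-2r_k^2\,2^{3L_k/4})$.

The polynomials of degree at most $L_k/20$ on $\{\pm1\}^{L_k}$ form a space of
dimension at most $e^{H(1/20)L_k}\leq2^{L_k/2}$. This bounds the
Vapnik-Chervonenkis dimension of the sets $\{p>0\}$. By Sauer's lemma there are
at most $(2^{L_k}+1)^{2^{L_k/2}}$ functions $\sgn p$. A union bound over these
and over $z$ gives 2 and 3.
\QED

\noindent
\underline{b) The measure.}

Let $\theta$ be a uniformly distributed $2$-adic integer. The \emph{$k$-blocks}
are the intervals $[j,j+L_k)$ with $j\equiv\theta$ modulo $L_k$. Let $J_k(i)$
be the $k$-block containing $i$; almost surely $J_k(i)\uparrow\Z$. The
\emph{level} of $i$ is the largest $k\geq1$ such that $i$ is among the last
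$R_k$ sites of $J_k(i)$, and it is $0$ if there is no such $k$. The level is
a.s.\ finite, and it is $0$ with probability at least $3/4$.

Give the sites of level $0$ independent fair signs $W_i$. At a site $i$ of
level $k\geq1$, let $W_i$ be the corresponding entry of $\phi_k(x)$, where $x$
lists the signs of level $0$ in $J_k(i)$. Given $\theta$, the restriction of
$W$ to $J_l(i)$ is then an $l$-word with uniform data, whenever $l$ is at least
the level of $i$. Put also $W'_i:=(-1)^{v(i-\theta)}$, where $v$ is the
$2$-adic valuation. Let $\eta_i\in E:=\{\pm1\}^2$ be obtained from
$(W_i,W'_i)$ by flipping all signs independently with probability
$\varepsilon$. The triple $(\theta,W,\eta)$ is stationary. Let $\nu$ be the law
of $\eta$.

This $\nu$ is a restriction of the required kind. On each plane
$\{i\}\times\Z^2$ of $\Z^3$ place two uncoupled nearest neighbor Ising models,
with no interaction between planes. Take the temperature so low that the
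spontaneous magnetization is $1-2\varepsilon$ for some
$0<\varepsilon\leq\alpha_1/2$, and use this $\varepsilon$ above. Given
$(W,W')$, put the two models of plane $i$ in the pure phases with signs $W_i$
and $W'_i$, all independently. The resulting mixture is a translation invariant
Gibbs measure, and its restriction to $\Z\times\{0\}$ is $\nu$.

We compute the local energies of $\nu$. Average the second component of $\eta$
over a residue class modulo $2^j$. The limit has modulus $(1-2\varepsilon)/3$
for the class of $\theta$, and $1-2\varepsilon$ for every other class. So
$\eta$ determines $\theta$ almost surely. By part 1 of Lemma \ref{lem:code} and
$\alpha_k\to0$, it also determines $W$. Given $(W,W')$, the law of $\eta$ is a
product measure with positive marginals, so the same reconstruction succeeds
almost surely for $\eta^{i,a}$. Hence $(W,W')$ is a.s.\ a function of
$\eta_{i^c}$, and $\nu(\cdot|\eta_{i^c})$ is the law of a noisy copy of
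$(W_i,W'_i)$.

Suppose now that $\nu\in\W(U)$ with $U$ translation invariant. Let
$\eta^{i,\pm}$ be $\eta$ with its first component at $i$ set to $\pm1$. By
(\ref{dlr}), almost surely for all $i$,
\begin{equation}\label{field}
\sum_{A\ni i}\big[U(A,\eta^{i,-})-U(A,\eta^{i,+})\big]
=W_i\log\frac{1-\varepsilon}{\varepsilon}.
\end{equation}

\noindent
\underline{c) Dense sets carry little weight.}

Write $J_l:=J_l(0)$, and call $A$ \emph{dense} in $J_l$ if
$|A\cap J_l|>L_l/20$. Let $\mathcal A_l$ be the family of finite sets $A$ for
which $l$ is the largest index with this property. We claim that
\begin{equation}\label{dense}
\sum_lM_l<\infty\quad\mbox{a.s.},\qquad
M_l(\theta,\eta):=\sum_{A\in\mathcal A_l}|U(A,\eta)|.
\end{equation}
The sets in $\mathcal A_l$ need not contain the origin, so this requires proof.

Fix $K$, and call $i$ good if $\sum_{A\ni i}|U(A,\eta)|\leq K$. Let $\chi_l$ be
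the fraction of sites in $J_l$ that are not good. By stationarity, moving the
origin to a uniformly chosen site of $J_l$ preserves the law of
$(\theta,\eta)$. So averaging over $J_l$ is the conditional expectation given
the events that are invariant under such moves. These $\sigma$-fields decrease
with $l$. Since $U$ is translation invariant, $\chi_l$ is a reverse martingale,
and Doob's inequality gives
\[
\Prob\big(\sup_l\chi_l>1/40\big)\leq40\,\Prob(0\mbox{ is not good}).
\]
The family $\mathcal A_l$ depends only on $J_l,J_{l+1},\ldots$, so the same
averaging gives
\begin{align*}
K&\geq\sum_l\E\Big[1\{0\mbox{ is good}\}
\sum_{A\in\mathcal A_l,\,A\ni0}|U(A,\eta)|\Big]\\
&=\sum_l\E\Big[\sum_{A\in\mathcal A_l}|U(A,\eta)|\,
\frac{|\{i\in A\cap J_l:\ i\mbox{ is good}\}|}{L_l}\Big]\\
&\geq\frac1{40}\,\E\Big[1\{\sup_l\chi_l\leq1/40\}\sum_lM_l\Big].
\end{align*}
Letting $K\to\infty$ proves (\ref{dense}).

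\vspace{2mm}\noindent
\underline{d) The contradiction.}

Let $z$ be the last site of $J_k$. The law of $(\theta,\eta^{z,\pm})$ has
density at most $1/\varepsilon$ with respect to that of $(\theta,\eta)$. By
(\ref{dense}), $\sum_{l\geq k}M_l(\theta,\eta^{z,\pm})\to0$ in probability as
$k\to\infty$.

In (\ref{field}) with $i=z$, keep only the sets $A\subset J_{k'}$ that are not
dense in any $J_l$, $l\geq k$, and call the resulting sum $p$. If first $k$ and
then $k'>k$ are large enough, $\sgn p=W_z$ with probability at least $0.95$. So
we can fix a value of $\theta$ for which the origin has level $0$, and values
of the second components of $\eta$, such that the conditional probability of
$\sgn p=W_z$ exceeds $0.9$.

We are now in experiment $k'$. The polynomial $p(y)$ does not involve $y_z$,
and for $k\leq l\leq k'$ it has degree at most $L_l/20$ in the variables of
$J_l$. By part 2 of Lemma \ref{lem:code}, replacing $y$ by $y^\circ$ lowers the
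success probability by at most $r_{k'}$. After this replacement, the variables
outside $J_{k'-1}$ are independent of $(w,y)$ restricted to $J_{k'-1}$. Fixing
them at their most favorable values leaves a polynomial of the same kind in
experiment $k'-1$. We repeat this down to experiment $k$ and apply part 3. The
result is
\[
0.9\leq\frac12+\sum_{l=k}^{k'}r_l\leq\frac34 ,
\]
which is absurd.
\QED

\section{Variational Principle}

It remains to prove parts 2 and 3 of Theorem \ref{thm:general}, and Theorem
\ref{thm:rg}.

\subsection{Existence of thermodynamic functions}

For the potential $U$ of Section \ref{sec:general}, the partial sums of
$e^U_\rho$ telescope to $n_k^{-d}\rho(F_{\Lambda_{n_k}})$. Therefore
\begin{equation}\label{ident}
e^U_\rho-s(\rho)=\lim_kn_k^{-d}S_{\Lambda_{n_k}}(\rho|\nu)\geq0,
\end{equation}
and $\mathcal M(U)$ is the set of $\rho\in\T$ for which this limit exists.

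For Theorem \ref{thm:rg} we need a rate of convergence that is uniform over the
phases, and Theorem \ref{thm:limit} provides none. We obtain one by erasing a
few sites at random. Let $m=0$, fix a phase $\nu$, and put
$F_V(\eta):=-\log\nu(\eta_V)$ for all $V\in\mathcal L$. Let
$\delta_n:=\sqrt{b_n}+1/n$, and consider only $n$ so large that
$\delta_n\leq1$. For $Q\in\Q_n$ define a random set $D_Q\subset Q$ as follows:
draw $t$ uniformly from $[0,\delta_n]$, and delete the sites of $Q$
independently with probability $t$. Put
\[
\tilde F_Q:=\E F_{D_Q}.
\]
Adding a site to $V$, or changing one spin, changes $F_V$ by at most
$\log(1/\kappa)$. Hence
\begin{equation}\label{tilde}
|\nabla_{i,a}\tilde F_Q|\leq C,\qquad\|\tilde F_Q-F_Q\|\leq C\delta_nn^d .
\end{equation}
Starting from $n_0=1$, choose scales with
\begin{equation}\label{scales}
n_k\geq2^kn_{k-1},\qquad\delta_{n_k}\leq4^{-k}n_{k-1}^{-d}.
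\end{equation}
Let $\tilde U$ be the potential (\ref{U}) of the functions $\tilde F_Q$. This
is the potential of Theorem \ref{thm:rg}.

The next statement uses only the decoupling bound (\ref{dec}). Approximations
of this kind are known, see \cite{PS}, \cite{Cu}; we need it for this
particular potential.

\begin{proposition}\label{prop:thermo}
The potential $\tilde U$ satisfies (\ref{B0}). Its pressure is zero, and for
all $\rho\in\T$
\begin{equation}\label{ident2}
e^{\tilde U}_\rho-s(\rho)=\lim_nn^{-d}S_{\Lambda_n}(\rho|\nu)\geq0.
\end{equation}
\end{proposition}

{\bf Proof:} Let $Q\in\Q_N$ and $n\leq N$. Consider one of the $n^d$ periodic
grids of cubes of side $n$. The cubes $Q'\subset Q$ of this grid cover all but
$2dnN^{d-1}$ sites of $Q$. By the chain rule and (\ref{dec}),
\[
\Big\|F_Q-\sum_{Q'}F_{Q'}\Big\|\leq(4b_n+Cn/N)N^d .
\]
Average over the grids and use $0\leq F_{Q'}\leq Cn^d$. This gives
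\begin{equation}\label{add}
\Big\|\frac{F_Q}{N^d}-\frac1{(N-n+1)^d}\sum_{Q'\in\Q_n,\,Q'\subset Q}
\frac{F_{Q'}}{n^d}\Big\|\leq4b_n+C\frac nN .
\end{equation}
With (\ref{tilde}) and (\ref{scales}) we obtain
$\|\tilde U(\Lambda_{n_k},\cdot)\|\leq C2^{-k}$, which is the first half of
(\ref{B0}).

In $\sum_{A\subset\Lambda_N}\tilde U(A,\cdot)$, the scales beyond $n_k$
contribute at most $C2^{-k}N^d$. The other scales telescope to
$n_k^{-d}\sum_{Q\in\Q_{n_k},\,Q\subset\Lambda_N}\tilde F_Q$, up to an error
$C_kN^{d-1}$. By (\ref{tilde}) and (\ref{add}), this sum is within
$C(2^{-k}+n_k/N)N^d$ of $F_{\Lambda_N}$. By (\ref{dec}), $F_{\Lambda_N}$ is
within $2b_NN^d$ of $H'_{\Lambda_N}$. Letting $N\to\infty$ and then
$k\to\infty$ gives the second half of (\ref{B0}).

The pressure is zero because $e^{-H'_V}$ is normalized. Finally,
$e^{\tilde U}_\rho=\lim_NN^{-d}\rho(F_{\Lambda_N})$, which is (\ref{ident2}).
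\QED

\subsection{First part of the variational principle}

We show here that the phases and the DLR states are maximizers.

\medskip
{\bf Proof of Theorem \ref{thm:general}, part 2:} Let
$\rho=\sum_jp_j\rho_j\in\mathcal K$. By convexity,
$S_{\Lambda_n}(\rho|\nu)\leq\sum_jp_jS_{\Lambda_n}(\rho_j|\nu)$. This is
$o(n^d)$ by (\ref{mix}) and dominated convergence. The claim follows from
(\ref{ident}).
\QED

{\bf Proof of Theorem \ref{thm:rg}, $3\Rightarrow2$:} Let $D^{n,i}$ be the
random set $D_Q$, where $Q$ is uniform among the cubes of side $n$ that contain
$i$. The partial sums (\ref{ck}) of $\tilde U$ are
\begin{equation}\label{ck2}
c_k=\E\,\nabla_{i,a}F_{D^{n_k,i}} .
\end{equation}
Fix $V\in\mathcal L$, and for large $k$ put
$G_k:=\E[F_{D^{n_k,0}}\,|\,D^{n_k,0}\supset V]$. For $i\in V$, the total
variation distance between this conditional law and the law of $D^{n_k,i}$
tends to zero. So $\|c_k-\nabla_{i,a}G_k\|\to0$.

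Let $\rho\in\Das(\tilde U)\cap\T$. By (N1) and (N2), for almost every $\eta$
and all $\zeta$ that agree with $\eta$ outside $V$,
\[
\log\frac{\rho(\eta_V|\eta_{V^c})}{\rho(\zeta_V|\eta_{V^c})}
=\lim_k\,[G_k(\zeta)-G_k(\eta)]\leq H'_V(\zeta)-H'_V(\eta)+4b(V),
\]
where the inequality comes from (\ref{dec}). Exponentiate, multiply by
$\rho(\zeta_V|\eta_{V^c})e^{-H'_V(\zeta)}$, sum over $\zeta_V$, and integrate
over $\eta_{V^c}$. We find
\[
\rho(\eta_V)\leq e^{4b(V)}e^{-H'_V(\eta)}\leq e^{6b(V)}\nu(\eta_V).
\]
So $S_{\Lambda_n}(\rho|\nu)\leq6b_nn^d$, and $\rho$ is a maximizer by
(\ref{ident2}).
\QED

\subsection{Second part of the variational principle}

{\bf Proof of Theorem \ref{thm:general}, part 3:} By (\ref{ident}), a maximizer
$\rho$ satisfies the hypothesis of Theorem \ref{thm:limit} along $(n_k)$. So it
is a phase, and $\rho(\Delta^\rho_{n_k})\to0$. By Proposition \ref{prop:cubes},
$\rho\in\Dpr(U)$.
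\QED

{\bf Proof of Theorem \ref{thm:rg}, $2\Rightarrow1\Rightarrow3$:} The right
hand side of (\ref{ident2}) vanishes at $\nu$, hence at every maximizer. So
maximizers are phases, by Theorem \ref{thm:limit}.

Let $\rho$ be a phase, and write $S_V:=S_V(\rho|\nu)$. The increment
$S_{V\cup i}-S_{V\setminus i}$ is the $\rho$-mean of the relative entropy
between $\rho(\cdot|\eta_{V\setminus i})$ and $\nu(\cdot|\eta_{V\setminus i})$
at the site $i$. Let $\E_t$ refer to a fixed deletion probability $t$. As in
the area theorem for erasure channels \cite{AKB},
\[
-\frac{d}{dt}\,\E_tS_{D_Q}
=\sum_{i\in Q}\E_t\big[S_{D_Q\cup i}-S_{D_Q\setminus i}\big].
\]
Average over $t\in[0,\delta_n]$ and use translation invariance. By
(\ref{area}) we get, for $D=D^{n,i}$,
\[
\E\big[S_{D\cup i}-S_{D\setminus i}\big]
\leq\frac{S_{\Lambda_n}}{\delta_nn^d}\leq\frac{4b_n}{\delta_n}\leq4\delta_n .
\]
The single site conditional probabilities of $\rho$ and $\nu$ are at least
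$\kappa$. Also $\nabla_{i,a}F_D=c^{\nu,D}_{i,a}$ unless $i\notin D$, which has
probability at most $\delta_n$. Pinsker's inequality therefore gives
\begin{equation}\label{rate}
\E\int\big|\nabla_{i,a}F_D-c^{\rho,D}_{i,a}\big|\,d\rho\leq C\sqrt{\delta_n},
\end{equation}
with $C$ independent of the phase.

Put $D_k:=D^{n_k,i}$. By (\ref{scales}), (\ref{ck2}) and (\ref{rate}),
\[
c_k-\E\,c^{\rho,D_k}_{i,a}\to0\qquad\rho\mbox{-almost surely}.
\]
Take the $D_k$ independent. By (\ref{scales}), with probability at least
$1-C2^{-k}$ the set $D_k$ contains $i+[-n_{k-1},n_{k-1}]^d$, and hence
$D_{k-1}$. So almost every sequence $(D_k)$ eventually increases to $\Z^d$. For
each such sequence, $c^{\rho,D_k}_{i,a}\to c^\rho_{i,a}$ $\rho$-almost surely
by (N3). By Fubini's theorem and bounded convergence,
$\E\,c^{\rho,D_k}_{i,a}\to c^\rho_{i,a}$ $\rho$-almost surely. Thus
$c_k\to c^\rho_{i,a}$ almost surely, and $\rho\in\Das(\tilde U)$.

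Finally, (\ref{rate}) and (N3) show that $\rho(\Delta^\rho_n)\to0$ for the
functions $\tilde F_Q$. Given phases $\rho_1,\rho_2,\ldots$, we may therefore
add to (\ref{scales}) the condition $\rho_j(\Delta^{\rho_j}_{n_k})\leq2^{-k}$
for $j\leq k$ and all $a$. Then every $\rho_j$ lies in $\Dabs(\tilde U)$, by
Proposition \ref{prop:cubes}.
\QED

\subsection{Open Problem}

Our potentials come with no explicit rate of decay. In this respect the low
temperature results of \cite{DS}, \cite{MV}, \cite{MRV}, \cite{BKL} remain
stronger where they apply. The example of Theorem \ref{thm:example} is a
restriction of a Gibbs measure that is not extremal. We do not know whether the
same obstruction can occur for an extremal Gibbs measure, or for a block spin
map. For block spin maps the question is whether the energy differences in
Theorem \ref{thm:rg} can be replaced by absolutely convergent energies without
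losing translation invariance.

\end{document}
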